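\documentclass[centertags,leqno]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{theorem}

\theoremstyle{plain}
{\theorembodyfont{\slshape}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{cor}[thm]{Corollary}
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{prop}[thm]{Proposition}
}
{\theorembodyfont{\rmfamily}
  \newtheorem{defn}[thm]{Definition}
  \newtheorem{rem}[thm]{Remark}
}

\renewcommand{\em}{\sl}
\newcommand{\proof}{{\bf Proof:\ }}
\newcommand{\Endproof}{\hspace*{\fill} $\Box$ \vspace{1ex} \noindent }

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}%
        {\z@}{-3.25ex plus -1ex minus-.2ex}{-1em}{\bf}}
\makeatother

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BM}{^{\rm BM}}
\newcommand{\sr}{{\rm sr}}
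\newcommand{\SU}{{\rm SU}}
\newcommand{\To}{\;\longrightarrow\;}
\newcommand{\tbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Lawrence representations and the dilatation of a braid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A braid acts on the twisted homology of the space of $m$ points in a
  punctured disk. For unitary parameters, the $m$th root of the spectral
  radius of this action is a lower bound for the dilatation of the braid. We
  determine the pseudo-Anosov braids whose dilatation is the supremum of these
  bounds. If the invariant foliations have an unpunctured singularity with an
  odd number of prongs, there is a gap, uniform in $m$ and in the parameters.
  We deduce the same gap for the quantum $\SU(2)$-representations of punctured
  spheres, uniformly in the colors and the root of unity.
\end{abstract}

%------------------------------------------------------

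\section*{Introduction}

The dilatation $\lambda$ of a pseudo-Anosov braid $\beta$ can be estimated
from below by means of linear representations, see \cite{Fried},
\cite{Kolev}. A natural supply of such representations comes from local
systems on configuration spaces. Let $D$ be a closed disk and $X$ a finite
subset of its interior. On the space $C_m$ of $m$-element subsets of $D-X$,
consider the local system $\LL$ of rank one with monodromy $q_x$ when a point
turns around $x\in X$, and $-t$ when two points are exchanged. We take all
parameters on the unit circle, and $q=(q_x)$ invariant under $\beta$. Then
$\beta$ acts on the Borel--Moore homology group
\[
     L_m(q,t) \;:=\; H_m\BM(C_m,\LL).
\]
This is the $m$th (colored) {\em Lawrence representation} \cite{Lawrence}. For
$m=1$ it is the Gassner representation, or the Burau representation if the
$q_x$ are all equal. For $m=2$ and generic parameters it is faithful
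\cite{Bigelow01}, \cite{Krammer}. Let $\sr_m(\beta;q,t)$ be the spectral
radius of $\beta$ on $L_m(q,t)$. Koberda \cite{Koberda} observed, for equal
$q_x$, that
\[
     \sr_m(\beta;q,t)^{1/m} \;\leq\; \lambda,
\]
see also \cite{Kawashima}, Theorem 6.3. The problem is to decide whether
$\lambda$ is the supremum of the left hand side over all $m$, $q$ and $t$.

\vspace{2ex} For the Burau representation the answer is due to Band and
Boyland \cite{BandBoyland}: sharpness depends only on the parity of the number
of prongs at the singularities of the invariant foliations. Koberda examined
an example for which $m=2$ does not suffice either. McMullen \cite{McMullen}
treated a different infinite family, the homology groups of all finite covers.
He proved that an unpunctured singularity with an odd number of prongs causes
a gap which is uniform over all covers. On the other hand, Kawashima
\cite{Kawashima} recovers the dilatation from configuration spaces by fixed
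point theory, before passing to abelian coefficients.

The same problem arises in quantum topology. Andersen, Masbaum and Ueno ask
whether the dilatation can be computed from quantum representations
(\cite{AMU}, Question 1.1). For the sphere with four marked points they obtain
it as a limit of spectral radii, and Egsgaard and J{\o}rgensen \cite{EJ}
extend this to certain braids on more strands. In both cases the foliations
become orientable on a double cover branched only at the marked points.

\vspace{2ex} In the present paper we solve the problem for the whole sequence
of Lawrence representations.

\vspace{2ex}
\noindent{\bf Theorem:} {\em Let $\beta$ be a pseudo-Anosov braid with
dilatation $\lambda$. If its invariant foliations have a singularity with an
odd number of prongs in the interior of $D-X$, then
\[
     \sup_{m,\,q,\,t}\; \sr_m(\beta;q,t)^{1/m} \;<\; \lambda.
\]
Otherwise this supremum is equal to $\lambda$, and it is attained for $m=1$.}

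\vspace{2ex} There is a similar statement for equal $q_x$: the Lawrence
representations detect the dilatation if and only if the Burau representation
does (Corollary \ref{buraucor}). In the last section we pass to the quantum
$\SU(2)$-representations. For a braid with an odd singularity as above, their
normalized spectral radii stay away from $\lambda$, for all colors and all
roots of unity. So the limit formula of \cite{AMU} does not extend to general
braids, even if the colors are allowed to grow. We do not exclude that
$\lambda$ can be extracted from these representations by some other
procedure.

\vspace{2ex} The difficulty lies in the uniformity in $m$. Write
$t=e^{i\theta}$. For $\theta=0$ the $m$ points do not interact, and one gets a
symmetric power of the Gassner representation. If $m|\theta|$ is small, we
treat the interaction as a perturbation, by an expansion over graphs in the
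manner of Mayer's expansion in statistical mechanics. If $m|\theta|$ is
bounded below, we use a system of arcs adapted to the flat structure of
$\beta$. With respect to these arcs the trivial estimate is exactly
$\lambda^m$, and cancellation in Gaussian binomial coefficients improves it by
an exponential factor.

%------------------------------------------------------

\section{Lawrence representations} \label{law}

We fix notation and derive a formula for the action of a braid. Rules of this
kind for cutting and merging arcs are well known, see \cite{Bigelow04} and
\cite{Martel}. What we need is that every term is a product of contributions
of single points and of pairs of points.

\subsection{} \label{law1}

Let $D\subset\CC$ be a closed disk, $X$ a set of $n\geq 2$ interior points and
$S:=D-\partial D-X$. We regard $S$ as a sphere with {\em punctures}
$X\cup\{\infty\}$. For $Y\subset\CC$ we denote by $C_m(Y)$ the space of
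$m$-element subsets of $Y$. Let $\TT$ be the unit circle.

Given a loop in $C_m(D-X)$, let $a_x$ be the total winding number of the $m$
points around $x\in X$. Let $\pi b$ be the sum, over all pairs of points, of
the angle through which the line joining them turns. Then $b$ is an integer,
and $(-1)^b$ is the sign of the permutation induced by the loop. For
$q\in\TT^X$ and $t\in\TT$, let $\LL$ be the unitary local system of rank one
with monodromy
\[
      (-t)^b\,\prod_{x\in X}q_x^{a_x}.
\]
(Many authors write $t$ for our $-t$.) We set
$L_m(q,t):=H_m\BM(C_m(D-X),\LL)$.

A braid $\beta$ is represented by a homeomorphism $f$ of $(D,X)$ which fixes
$\partial D$ pointwise. Whenever $\beta$ and $q$ occur together, we assume
that $q$ is invariant under $\beta$. Then $f$ preserves $\LL$, and we choose
the identification which is the identity over configurations in $\partial D$.
This defines the action of $\beta$ on $L_m(q,t)$.

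\subsection{} \label{law2}

An {\em arc system} is a finite set $\A$ of disjoint oriented open arcs in $S$
whose ends lie at punctures. Let $k=(k_a)_{a\in\A}$ be a tuple of nonnegative
integers with sum $m$. The configurations with $k_a$ points on each arc $a$
form a closed subset $U_k\cong\RR^m$ of $C_m(S)$.

On the union of the arcs, choose continuous determinations of the angles
$\arg(z-x)$, for $x\in X$. On the set of unordered pairs of distinct points of
this union, choose a continuous determination of the angle of the line joining
them. Together with a numbering of the $m$ points, these choices trivialize
$\LL$ over $U_k$. The numbering also orients $U_k$. A change of numbering
multiplies trivialization and orientation by the same sign. We therefore
obtain a class
\[
       [k]_\A \;\in\; H_m\BM(C_m(S),\LL).
\]
If no arc ends at $\infty$, we obtain in the same way a class in $L_m(q,t)$.
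The homeomorphism $f$ is isotopic to the identity of $D$. Transporting the
angles along such an isotopy, we see that $f$ maps $[k]_\A$ to $[k]_{f\A}$,
for a choice of angles on $f\A$ which does not depend on $k$, $q$ or $t$.

A {\em chain} is a system of $n-1$ arcs which together form an embedded path
through all points of $X$. We use the following fact (\cite{Bigelow04}, Lemma
3.1; see \cite{AnghelPalmer} for arbitrary coefficients): if $\A$ is a chain,
then the classes $[k]_\A$ form a basis of $L_m(q,t)$, for all $q$ and $t$. In
particular,
\begin{equation} \label{dimeq}
      \dim L_m(q,t) \;\leq\; (m+1)^n.
\end{equation}

\begin{lem} \label{restrictlem}
\begin{enumerate}
\item
  Let $\hat{X}\supset X$ be a larger finite set of interior points, and extend
  $q$ to $\hat{q}\in\TT^{\hat{X}}$ by the value $1$. Then the restriction map
  $L_m(q,t)\to L_m(\hat{q},t)$ is injective.
\item
  Fix $m\geq 2$ and $q$. For all but finitely many $t$, the restriction map
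  $L_m(q,t)\to H_m\BM(C_m(S),\LL)$ is an isomorphism.
\end{enumerate}
\end{lem}

\proof Choose a chain for $X$ which passes through the points of $\hat{X}-X$.
Its subdivision is a chain for $\hat{X}$. Each basis vector restricts to a
nonzero combination of basis vectors, and the combinations coming from
different $k$ have disjoint supports. This proves the first part.

The complement of $C_m(S)$ in $C_m(D-X)$ is the union of the strata
$C_j(\partial D)\times C_{m-j}(S)$, for $1\leq j\leq m$. The circle acts on
such a stratum by rotating the first factor. The monodromy of $\LL$ along a
full rotation is $t^{j(2m-j-1)}\prod_xq_x^j$. If this number is not $1$, the
Borel--Moore homology of the stratum vanishes. Since $j(2m-j-1)>0$, the second
part follows.
\Endproof

\subsection{} \label{law3}

Let $\A$ be an arc system. Take disjoint disks around the punctures, and join
them by thin strips along the arcs of $\A$. We say that a second arc system
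$\A'$ is {\em carried} by $\A$ if it lies in the union of the disks and the
strips, and meets each strip in finitely many segments parallel to its core.
These segments are called {\em strands}. Let $P$ be the set of strands. A
strand $p$ is part of an arc $a(p)\in\A'$ and lies {\em over} an arc
$e(p)\in\A$.

Fix an ordering of $\A$. For a tuple $l=(l_e)_{e\in\A}$ with sum $m$, let
$e_1,\ldots,e_m$ be the increasing sequence in which each $e$ occurs $l_e$
times. A {\em word of type $(l,k)$} is a sequence of strands
$(p_1,\ldots,p_m)$ such that $e(p_i)=e_i$ for all $i$, and such that each
$a\in\A'$ occurs exactly $k_a$ times among the $a(p_i)$. Repetitions are
allowed.

\begin{lem} \label{wordlem}
  There are monomials $\xi(p)=\pm\prod_xq_x^{n_x(p)}$ and integers $b(p,p')$,
  independent of $m$, such that $[k]_{\A'}=\sum_lM_{lk}\,[l]_\A$ with
  \begin{equation} \label{wordeq}
     M_{lk} \;=\; \sum_{(p_1,\ldots,p_m)}\;
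         \prod_i\xi(p_i)\;\prod_{i<j}t^{\,b(p_i,p_j)}.
  \end{equation}
  The sum is over the words of type $(l,k)$. If $p$ and $p'$ lie over the same
  arc, with $p$ to the left of $p'$, then $b(p,p')-b(p',p)=\epsilon$, for a
  fixed sign $\epsilon$. If no arc ends at $\infty$, the formula holds in
  $L_m(q,t)$.
\end{lem}

\proof Let $c_s$, $0\leq s\leq 1$, be a homotopy of maps of the sphere which
fix the punctures, with $c_0$ the identity and $c_s$ a homeomorphism for
$s<1$. We require that $c_1$ collapses each disk onto its puncture and each
strip onto its arc. If no arc ends at $\infty$, we omit the disk around
$\infty$ and take $c_s$ to be the identity near $\partial D$.

Let $W\subset U_k\times[0,1]$ be the open set of pairs $(z,s)$ for which
$c_s(z)$ consists of $m$ distinct points of $S$. The map $W\to C_m(S)$ is
proper. The pullback of $\LL$ to $W$ is trivial, because $W$ is homotopy
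equivalent to $U_k\times[0,1)$. Hence $[k]_{\A'}$ is represented by the part
of $W$ with $s=1$. This part consists of the configurations on the open
strands whose projections to $\A$ are distinct. Reading off the strands in the
order of these projections, we identify its components with the words. The
component of a word of type $(l,k)$ maps homeomorphically onto $U_l$.

It remains to compare orientations and trivializations. Each point contributes
a sign, according to whether its strand is oriented like the arc below it.
Each of the angles of \S \ref{law2} depends on only one or two points, and is
transported along $c_s$ independently of the remaining points. For a point on
$p$, the transported value of $\arg(z-x)$ differs from the value chosen on
$\A$ by a multiple of $2\pi$ which depends only on $p$ and $x$. For a pair of
points the difference is a multiple of $\pi$. By continuity it depends only on
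the two strands and, if they lie over the same arc, on the order of the two
projections. This proves \eqref{wordeq}. Finally, let $p$ lie to the left of
$p'$ in the same strip. If a point on $p$ overtakes a point on $p'$, the two
points perform a half twist, always in the same sense. This gives the
assertion about $b$.
\Endproof

Let $\A$ be a chain. Then $f\A$ is isotopic to a system carried by $\A$, and
$(M_{lk})$ is the matrix of $\beta$. Its entries are Laurent polynomials in
$q$ and $t$. In particular, $\sr_m(\beta;q,t)$ is a continuous function of
$(q,t)$.

%------------------------------------------------------

\section{The case of one point} \label{one}

We recall when the Gassner representation detects the dilatation. For equal
$q_x$ this is the criterion of \cite{BandBoyland}. The proof by harmonic forms
is in the spirit of \cite{McMullen}.

\subsection{} \label{one1}

From now on $\beta$ is pseudo-Anosov, with dilatation $\lambda>1$. We refer to
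\cite{FLP} for the following facts. The restriction of $f$ to $S$ is isotopic
to a map $\varphi$ which is affine for a flat metric with conical
singularities on the sphere. Flat coordinates $(x,y)$ are defined up to sign
and translation, and $\varphi$ has derivative $\pm{\rm
diag}(\lambda,\lambda^{-1})$. At a point $z$ the cone angle is $p_z\pi$, where
$p_z$ is the number of prongs. The horizontal and the vertical foliation are
minimal. No horizontal or vertical segment has both its ends among the
punctures and singularities.

\begin{defn} \label{orientdef}
  A tuple $q\in\TT^X$ is {\em orienting} for $\beta$ if $p_z$ is even for all
  $z\in S$ and $q_x=(-1)^{p_x}$ for all $x\in X$.
\end{defn}

This means that, away from the singularities, the local system $\LL$ on
$S=C_1(S)$ is isomorphic to the local system of orientations of either
foliation.

\begin{prop} \label{oneprop}
  We have $\sr_1(\beta;q,t)\leq\lambda$, with equality if and only if $q$ is
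  orienting.
\end{prop}

\proof By duality, $L_1(q,t)=H^1(D-X,\partial D;\LL)$. Consider the maps
\[
     H^1_c(S,\LL) \To L_1(q,t) \To H^1(S,\LL).
\]
Their kernels and cokernels are subquotients of the cohomology of small
circles around the punctures. There all eigenvalues of $\beta$ have absolute
value $1$. So we may replace $L_1(q,t)$ by the image of the composite map,
which is the parabolic cohomology of $\LL$. This is the space of square
integrable harmonic $1$-forms with values in $\LL$, see \cite{Zucker}, or
\cite{DeligneMostow}, \S 2. Up to a scalar of absolute value $1$, the braid
acts by pullback along $\varphi^{-1}$, followed by orthogonal projection onto
the harmonic forms.

Write a harmonic form as $\omega=u\,dx+v\,dy$. Since $\varphi$ preserves area,
\[
     \|(\varphi^{-1})^*\omega\|^2 \;=\;
        \int_S\big(\lambda^{-2}|u|^2+\lambda^2|v|^2\big)\,dx\,dy
        \;\leq\; \lambda^2\|\omega\|^2.
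\]
This proves the inequality. An eigenform whose eigenvalue has absolute value
$\lambda$ must have $u=0$. Being closed and coclosed, it then has $v$ locally
constant. A nonzero form of this kind exists if and only if $q$ is orienting.
If it exists, it is an eigenform with eigenvalue of absolute value $\lambda$.
\Endproof

%------------------------------------------------------

\section{Weak interaction} \label{weak}

We write $t=e^{i\theta}$ with $|\theta|\leq\pi$. In this section we show that,
for $m|\theta|$ small, the growth of $\beta$ on $L_m(q,t)$ is governed by the
Gassner representation.

\subsection{} \label{weak1}

The following lemma bounds a sum of the form \eqref{wordeq} without losing the
cancellation which occurs for a single point.

\begin{lem} \label{mayerlem}
  Let $P_1,\ldots,P_m$ be subsets of a finite set $P$. Let $\eta:P\to\TT$ and
  $h:P\times P\to\CC$ be functions. Suppose that
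  $|\sum_{p\in P_i}\eta(p)|\leq\sigma$ for all $i$, and that
  $|h-1|\leq\kappa/m$, where $0<\kappa\leq 1$. Then
  \[
     \Big|\sum_{p_i\in P_i}\;\prod_i\eta(p_i)\,\prod_{i<j}h(p_i,p_j)\Big|
        \;\leq\; \big(\,\sigma+|P|\sqrt{e\kappa}\,\big)^m.
  \]
\end{lem}

\proof Write $h=1+(h-1)$ and expand the product over pairs. The terms
correspond to the graphs on $\{1,\ldots,m\}$. Suppose that a graph has $d$
edges and that its set $J$ of non-isolated vertices has $j$ elements. The sum
over $p_i$ splits off as a factor for every $i\notin J$. So this graph
contributes at most $\sigma^{m-j}|P|^j(\kappa/m)^d$. Since $d\geq j/2$, we
have $(\kappa/m)^d\leq\kappa^{j/2}m^{-d}$. The sum of $m^{-d}$ over all graphs
on $J$ is
\[
      (1+1/m)^{j(j-1)/2} \;\leq\; e^{j/2}.
\]
Hence the graphs with a given $J$ contribute at most
$\sigma^{m-j}(|P|\sqrt{e\kappa})^j$. Now sum over $J$.
\Endproof

\begin{prop} \label{weakprop}
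  Let $Q\subset\TT^X$ be a closed set of $\beta$-invariant tuples, none of
  which is orienting. There exist $\alpha>0$ and $\nu<\lambda$ such that
  \[
       \sr_m(\beta;q,e^{i\theta}) \;\leq\; (m+1)^n\,\nu^m
  \]
  for all $m\geq 1$, $q\in Q$ and $|\theta|\leq\alpha/m$. Moreover,
  $\sr_m(\beta;q,1)\leq\sr_1(\beta;q,1)^m$.
\end{prop}

\proof Fix a chain $\A$. Let $G(q)$ be the matrix of $\beta$ on $L_1(q,t)$; it
does not depend on $t$. We write $\|\cdot\|$ for the maximal absolute row sum
of a matrix. By Proposition \ref{oneprop} and the compactness of $Q$, there is
a number $\nu_0<\lambda$ which exceeds the spectral radius of $G(q)$ for all
$q\in Q$. Each point of $Q$ has a neighborhood on which
$\|G(q)^N\|\leq\nu_0^N$ holds for some $N$, and hence for all its multiples.
We may therefore choose one $N$ which works for all $q\in Q$.

We apply Lemma \ref{wordlem} to $\A'=f^N\A$, put in carried position. Let
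$u\in\TT^{\A'}$, and set $\eta(p):=\xi(p)\,u_{a(p)}$. The case $m=1$ of the
lemma shows that for every arc $e\in\A$
\[
     \Big|\sum_{e(p)=e}\eta(p)\Big| \;=\;
       \Big|\sum_a\big(G(q)^N\big)_{ea}\,u_a\Big| \;\leq\; \|G(q)^N\|.
\]
For general $m$, fix $l$ and let $P_i$ be the set of strands over $e_i$. Then
\eqref{wordeq} gives
\begin{equation} \label{geneq}
    \sum_kM_{lk}\prod_au_a^{k_a} \;=\;
      \sum_{p_i\in P_i}\;\prod_i\eta(p_i)\,\prod_{i<j}t^{\,b(p_i,p_j)}.
\end{equation}
Let $B\geq 1$ be an upper bound for the numbers $|b(p,p')|$. Note that $P$ and
$B$ do not depend on $m$, $q$ or $t$. If $|\theta|\leq\alpha/m$ and
$B\alpha\leq 1$, then Lemma \ref{mayerlem} applies with $\kappa=B\alpha$. The
numbers $M_{lk}$ are the Fourier coefficients of \eqref{geneq} as a function
of $u$, so
\[
      |M_{lk}| \;\leq\; \big(\,\nu_0^N+|P|\sqrt{eB\alpha}\,\big)^m.
\]
For small $\alpha$, the expression in parentheses equals $\nu^N$ with
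$\nu<\lambda$. Together with \eqref{dimeq}, this proves the first assertion.

For $t=1$ the right hand side of \eqref{geneq} is a product of $m$ factors. We
get $\sr_m(\beta;q,1)^N\leq(m+1)^n\|G(q)^N\|^m$, for every $N$. The second
assertion follows by letting $N$ tend to infinity.
\Endproof

%------------------------------------------------------

\section{Strong interaction} \label{strong}

We now treat the range where $m|\theta|$ is bounded below. The estimate will
hold for every $q$. Throughout this section we assume that $\beta$ is a pure
braid, and that all singularities of its foliations are punctures.

\subsection{} \label{strong1}

We use the Voronoi decomposition of the flat sphere with respect to its
punctures, see \cite{MasurSmillie}, \S 4. An open Voronoi cell consists of
points with a unique shortest path to the set of punctures. It is a disk
containing exactly one puncture. The cells are separated by finitely many
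straight segments, the Voronoi edges. Develop the two shortest paths from a
point on a Voronoi edge into the plane, and let $v,v'$ be their endpoints.
Then the edge lies on the perpendicular bisector of $v$ and $v'$, and $[v,v']$
is the development of a straight segment joining two punctures. This segment
is the dual Delaunay edge.

Let $\A$ be the system of all Delaunay edges, oriented arbitrarily, and set
$r:=|\A|$. For $e\in\A$ let $w_e$ be the absolute value of the horizontal
component of $e$. By \S \ref{one1} no Delaunay edge is vertical. Therefore
$w_e>0$, and no Voronoi edge is horizontal.

The next lemma rests on the monotonicity of the Delaunay path which follows a
straight segment. In the Euclidean plane this observation is due to Dobkin,
Friedman and Supowit \cite{DFS}.

\begin{lem} \label{delaunaylem}
  For $N$ sufficiently large, $\varphi^N\A$ is isotopic to a system carried by
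  $\A$ which has the following properties. Here $P^a$ denotes the set of
  strands of $\varphi^N(a)$.
  \begin{enumerate}
  \item
    For all $a,e\in\A$, at least two strands in $P^a$ lie over $e$.
  \item
    For all $a\in\A$ we have $\sum_{p\in P^a}w_{e(p)}=\lambda^Nw_a$.
  \end{enumerate}
\end{lem}

\proof The arcs $\varphi^N(a)$ are straight segments. As $N$ grows, their
lengths tend to infinity and their slopes tend to zero. After a small
perturbation we may assume that they avoid the Voronoi vertices, and that they
are still disjoint and almost horizontal. The complement of a small
neighborhood of the Voronoi vertices is a union of disks and strips as in \S
\ref{law3}, up to isotopy. So $\varphi^N\A$ is carried by $\A$, with one
strand over $e$ for each crossing of the Voronoi edge dual to $e$.

By minimality, there is a constant $L$ such that every horizontal segment of
length $L$ crosses the interior of every Voronoi edge at least twice. Choose a
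subsegment of $\varphi^N(a)$ of length $3L$, for each $N$. Any limit of these
subsegments is a horizontal path which passes through at most one puncture.
Hence it contains a horizontal segment of length $L$ in $S$. Transverse
crossings persist under small perturbations, and the first property follows.

Develop $\varphi^N(a)$ into the plane so that it runs from left to right. To a
point $z$ of this arc attach the shortest path to the punctures, and let
$v(z)\in\RR^2$ be the endpoint of the developed path. At the two ends of the
arc we have $v(z)=z$. The function $v$ is constant as long as $z$ stays in a
Voronoi cell. When $z$ crosses the edge dual to $e$, it jumps by a vector
which develops $e$ and is normal to the Voronoi edge, pointing to the side
which is being entered. This edge is not horizontal, and there are only
finitely many edges. So for large $N$ the horizontal component of the jump is
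positive, hence equal to $w_e$. The sum of these components is the horizontal
component of $\varphi^N(a)$, which is $\lambda^Nw_a$.
\Endproof

\subsection{} \label{strong2}

We fix $N$ as in the lemma. For nonnegative integers $n_1,\ldots,n_s$,
consider the sequences in $\{1,\ldots,s\}$ in which $j$ occurs $n_j$ times.
The Gaussian multinomial coefficient is the sum of $t^{\rm inv}$ over these
sequences, where ${\rm inv}$ is the number of inversions. Let
\[
     \rho_t(n_1,\ldots,n_s) \;\in\; [0,1]
\]
be its absolute value, divided by the ordinary multinomial coefficient. This
function is symmetric in the $n_j$. The usual factorization of multinomial
coefficients gives
\begin{equation} \label{factoreq}
    \rho_t(n_1,\ldots,n_s) \;=\;
       \rho_t(n_1,n_2)\,\rho_t(n_1+n_2,n_3,\ldots,n_s)
       \;\leq\; \rho_t(n_1,n_2).
\end{equation}
If $t\not=1$ and $n_1,n_2\geq 1$, then $\rho_t(n_1,n_2)<1$, because both $1$
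and $t$ occur in the sum.

Let $k=(k_a)_{a\in\A}$ have sum $m$. For each $a$, choose $k_a$ times
independently a strand $p\in P^a$, with probability
$w_{e(p)}/(\lambda^Nw_a)$. These probabilities add up to $1$, by Lemma
\ref{delaunaylem}. Let $n_p$ be the number of times that $p$ is chosen. We
define $E_k(t)$ to be the expected value of
\[
     R_t(n) \;:=\; \prod_{e\in\A}\rho_t\big((n_p)_{e(p)=e}\big).
\]

\begin{lem} \label{normlem}
  For all $m\geq 2$, $q\in\TT^X$ and $t\in\TT$ we have
  \[
       \sr_m(\beta;q,t)^N \;\leq\; \lambda^{Nm}\,\max_kE_k(t).
  \]
\end{lem}

\proof Both sides are continuous in $t$. We may therefore assume that
$L_m(q,t)=H_m\BM(C_m(S),\LL)$, by Lemma \ref{restrictlem}. Every arc system is
carried by $\A$, up to isotopy. Applying Lemma \ref{wordlem} to a chain, we
see that the classes $[k]_\A$ span $L_m(q,t)$. The braid $\beta^N$ maps
$[k]_\A$ to $[k]_{\varphi^N\A}$, up to a factor of absolute value $1$. So
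$\beta^N$ lifts to an endomorphism $M$ of the vector space with basis $[k]$,
whose matrix is given by \eqref{wordeq} up to such factors. It suffices to
bound an operator norm of $M$.

We group the words according to the numbers $n_p$ of occurrences of the
strands. Within a group, the words differ by a rearrangement of the strands
over each arc. By Lemma \ref{wordlem}, the exchange of two neighboring
distinct strands over one arc multiplies the term by $t^{\pm 1}$, according to
whether an inversion is created or removed. Hence the sum over a group has
absolute value
\[
       R_t(n)\cdot\frac{\prod_el_e!}{\prod_pn_p!}.
\]
We use the weighted $\ell^1$-norm in which $[k]$ has norm
$\prod_ew_e^{k_e}/k_e!$. Then
\[
    \|M[k]\| \;\leq\; \sum_nR_t(n)\prod_p\frac{w_{e(p)}^{n_p}}{n_p!}
       \;=\; E_k(t)\,\prod_a\frac{(\lambda^Nw_a)^{k_a}}{k_a!}
       \;=\; \lambda^{Nm}E_k(t)\,\|[k]\|,
\]
where $n$ runs over the tuples with $\sum_{p\in P^a}n_p=k_a$ for all $a$.
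\Endproof

\subsection{} \label{strong3}

It remains to estimate $E_k(t)$.

\begin{lem} \label{binomlem}
  Given $\delta,\alpha>0$, there exists $c>0$ with the following property. Let
  $m,n_1,n_2$ be positive integers with $n_1,n_2\geq\delta m$ and
  $n_1+n_2\leq m$. Let $t=e^{i\theta}$ with $\alpha/m\leq|\theta|\leq\pi$.
  Then
  \[
        \rho_t(n_1,n_2) \;\leq\; (m+1)\,e^{-cm}.
  \]
\end{lem}

\proof Set $d:=n_1+n_2$ and $y:=n_1/n_2$, so that $\delta\leq y\leq
1/\delta$. Up to a power of $t$, the Gaussian binomial coefficient
$\tbin{d}{n_1}_t$ is the coefficient of $z^{n_1}$ in
\[
      F(z) \;:=\; \prod_{j=0}^{d-1}\,(1+zt^j).
\]
Let $s$ be the smaller of the integers $\lfloor d/2\rfloor$ and
$\lceil\pi/(2|\theta|)\rceil$. Since $\lfloor d/2\rfloor\geq d/3$, we have
\[
    \gamma \;\leq\; s|\theta| \;\leq\; \pi, \qquad\text{\rm where}\quad
       \gamma:=\min\,(2\delta\alpha/3,\,\pi/2).
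\]
Let $|z|=y$. For every $j$, one of the numbers $zt^j$ and $zt^{j+s}$ makes an
angle of at least $\gamma/2$ with the positive real axis. Therefore
\[
     |1+zt^j|\cdot|1+zt^{j+s}| \;\leq\; (1+y)^2\,e^{-c_1},
\]
where $c_1>0$ depends only on $\delta$ and $\alpha$. Each residue class modulo
$s$ has at least two elements in $\{0,\ldots,d-1\}$. So this set contains at
least $d/3$ disjoint pairs $\{j,j+s\}$, and Cauchy's estimate yields
\[
     \Big|\tbin{d}{n_1}_t\Big| \;\leq\; y^{-n_1}(1+y)^d\,e^{-c_1d/3}.
\]
On the other hand, $\binom{d}{n_1}y^{n_1}$ is the largest of the $d+1$ terms
in the binomial expansion of $(1+y)^d$. The lemma follows, with $c=2\delta
c_1/3$.
\Endproof

\begin{prop} \label{strongprop}
  Suppose that $\beta$ is pure and that all its singularities are punctures.
  \begin{enumerate}
  \item
    For all $m\geq 2$ and all $q,t$ we have $\sr_m(\beta;q,t)\leq\lambda^m$.
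    The inequality is strict if $t\not=1$.
  \item
    For every $\alpha>0$ there exist $\nu<\lambda$ and $m_0$ such that
    $\sr_m(\beta;q,e^{i\theta})\leq\nu^m$ for all $m\geq m_0$, all $q$ and
    $\alpha/m\leq|\theta|\leq\pi$.
  \end{enumerate}
\end{prop}

\proof By Lemma \ref{normlem}, we have to bound $E_k(t)$ uniformly in $k$.
Clearly $E_k(t)\leq 1$. If $m\geq 2$ then, by the first part of Lemma
\ref{delaunaylem}, there is a positive probability that two distinct strands
over the same arc are chosen. For $t\not=1$ we then have $R_t(n)<1$, and so
$E_k(t)<1$. This proves the first statement.

Let $\pi_0>0$ be the smallest of the probabilities $w_{e(p)}/(\lambda^Nw_a)$,
for $a\in\A$ and $p\in P^a$. Set $\delta:=\pi_0/(2r)$. Given $k$, choose $a$
with $k_a\geq m/r$, and two distinct strands $p,p'\in P^a$ over the same arc.
The variables $n_p$ and $n_{p'}$ are binomially distributed, with $k_a$ trials
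and probability of success at least $\pi_0$. By Hoeffding's inequality, each
of them is smaller than $\delta m$ with probability at most
$\exp(-\pi_0^2m/(2r))$. If both are at least $\delta m$, then
\eqref{factoreq} and Lemma \ref{binomlem} apply. Hence
\[
     E_k(t) \;\leq\; 2\exp\big(-\pi_0^2m/(2r)\big) \,+\, (m+1)\,e^{-cm}.
\]
The constants do not depend on $m$, $k$ or $\theta$. This proves the second
statement.
\Endproof

%------------------------------------------------------

\section{The gap} \label{gap}

We remove the assumptions made in \S \ref{strong}, and combine the two ranges
of $\theta$.

\subsection{} \label{gap1}

\begin{thm} \label{mainthm}
  Let $\beta$ be a pseudo-Anosov braid with dilatation $\lambda$. Let
  $Q\subset\TT^X$ be a closed set of $\beta$-invariant tuples, none of which
  is orienting. Then there exists $\mu<\lambda$ such that
  \[
        \sr_m(\beta;q,t) \;\leq\; \mu^m
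  \]
  for all $m\geq 1$, $q\in Q$ and $t\in\TT$. For an orienting tuple $q$ the
  same inequality holds with $\mu=\lambda$.
\end{thm}

\proof We may replace $\beta$ by a power, and assume that $\varphi$ fixes all
punctures and singularities. Let $\hat{X}$ be the union of $X$ and the
singularities in $S$. We can choose the representative $f$ so that it fixes
$\hat{X}$ pointwise and is isotopic to $\varphi$ on $S-\hat{X}$. It then
defines a pure pseudo-Anosov braid $\hat{\beta}$ on $\hat{X}$, with the same
dilatation. The injection of Lemma \ref{restrictlem} commutes with $f$, so
\[
      \sr_m(\beta;q,t) \;\leq\; \sr_m(\hat{\beta};\hat{q},t).
\]
By Definition \ref{orientdef}, the tuple $\hat{q}$ is orienting for
$\hat{\beta}$ if and only if $q$ is orienting for $\beta$. We may therefore
assume that $\beta$ satisfies the hypothesis of Proposition \ref{strongprop}.
The last sentence of the theorem now follows from that proposition and from
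Proposition \ref{oneprop}.

Choose $\alpha$ as in Proposition \ref{weakprop}, and apply Proposition
\ref{strongprop} with this $\alpha$. We obtain $\mu_1<\lambda$ and $m_1$ such
that $\sr_m(\beta;q,t)\leq\mu_1^m$ for all $m\geq m_1$, $q\in Q$ and
$t\in\TT$.

Now fix $m<m_1$. We claim that $\sr_m(\beta;q,t)<\lambda^m$ at every point of
$Q\times\TT$. For $m=1$ this is Proposition \ref{oneprop}. For $t=1$ it
follows from the case $m=1$, by the last assertion of Proposition
\ref{weakprop}. For $m\geq 2$ and $t\not=1$ it is contained in Proposition
\ref{strongprop}. Since $\sr_m$ is continuous and $Q\times\TT$ is compact, the
maximum is less than $\lambda^m$ as well. Only finitely many $m$ are
concerned, so the theorem is proved.
\Endproof

The theorem stated in the introduction is an immediate consequence. If there
is a point of $S$ with an odd number of prongs, then no tuple is orienting,
and we take for $Q$ the set of all invariant tuples. Otherwise the tuple
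$q_x=(-1)^{p_x}$ is invariant and orienting, and Proposition \ref{oneprop}
applies.

\begin{cor} \label{buraucor}
  Let $q$ run over the constant tuples. For a pseudo-Anosov braid $\beta$ the
  following conditions are equivalent.
  \begin{enumerate}
  \item
    The supremum of $\sr_m(\beta;q,t)^{1/m}$ over all $m$, $q$ and $t$ equals
    $\lambda$.
  \item
    The Burau matrix of $\beta$ at $q=-1$ has spectral radius $\lambda$.
  \item
    The number $p_z$ is even for all $z\in S$ and odd for all $z\in X$.
  \end{enumerate}
\end{cor}

\proof By the Gauss--Bonnet formula, at least four punctures have one prong.
So the only constant tuple which can be orienting is $q=-1$, and it is
orienting exactly under the third condition. Now use Proposition \ref{oneprop}
and Theorem \ref{mainthm}.
\Endproof

\begin{rem}
  The equivalence of the last two conditions is the result of
  \cite{BandBoyland}. Note also that Proposition \ref{strongprop} makes no
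  assumption on $q$. So even for an orienting tuple, a sequence of bounds with
  $m\to\infty$ can converge to $\lambda$ only if $m\theta$ tends to zero.
\end{rem}

%------------------------------------------------------

\section{Quantum representations} \label{quantum}

We translate the main theorem into a statement about the quantum
$\SU(2)$-representations of a punctured sphere.

\subsection{} \label{quantum1}

For $x\in X$, let $M_x$ be the Verma module of $U_v(\mathfrak{sl}_2)$ on whose
highest weight vector the generator $K$ acts by $s_x$. The pure braid group
acts on $\bigotimes_xM_x$ by means of the $R$-matrix. We normalize this action
so that it fixes the product of the highest weight vectors. It preserves the
weight space $W_m$ obtained from this vector by $m$ lowering operators, and
its matrix entries are Laurent polynomials in $v$ and the $s_x$.

We use the theorem of Kohno \cite{Kohno}; see also \cite{Martel}. For generic
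parameters, it identifies the highest weight vectors in $W_j$ with $L_j(q,t)$.
Here $q_x=s_x^{\pm 2}$ and $t=\pm v^{\pm 2}$, the signs being a matter of
convention. Hence, generically, $W_m$ is isomorphic to
$\bigoplus_{j=0}^mL_j(q,t)$, where $L_0$ is the trivial representation. This
gives an identity of characteristic polynomials,
\begin{equation} \label{chareq}
    \det\big(T-\beta\mid W_m\big) \;=\;
       \prod_{j=0}^m\det\big(T-\beta\mid L_j(q,t)\big).
\end{equation}
Both sides are Laurent polynomials in the parameters, so \eqref{chareq} holds
for all of their values.

Now let $v$ be a root of unity, and assign colors $c_x\geq 0$, admissible for
$v$, to the points of $X\cup\{\infty\}$. Let $V_c$ be the Weyl module of
highest weight $c$. The quantum representation attached to these data is the
space of homomorphisms $V_{c_\infty}\to\bigotimes_{x\in X}V_{c_x}$ modulo the
negligible ones, see \cite{Turaev}. It is zero unless
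\[
       m \;:=\; \frac{1}{2}\Big(\sum_{x\in X}c_x-c_\infty\Big)
\]
is a nonnegative integer. Up to scalars which are roots of unity, it is a
subquotient of $W_m$ with $s_x=v^{c_x}$. In the examples of \cite{AMU} we have
$n=3$ and all four colors are $1$, so that $m=1$.

\begin{cor} \label{quantumcor}
  Let $\beta$ be a pseudo-Anosov braid with dilatation $\lambda$, whose
  foliations have an unpunctured singularity with an odd number of prongs.
  There exists $\mu<\lambda$ with the following property. For every root of
  unity $v$ and every admissible $\beta$-invariant coloring, all eigenvalues
  of $\beta$ in the quantum representation have absolute value at most
  $\mu^m$.
\end{cor}

\proof After passing to a power we may assume that $\beta$ is pure. Apply
Theorem \ref{mainthm} with $Q=\TT^X$, and take $\mu\geq 1$. The parameters
$q_x$ and $t$ are roots of unity. By \eqref{chareq}, the eigenvalues on $W_m$
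therefore have absolute value at most $\max_{j\leq m}\mu^j=\mu^m$.
\Endproof

%------------------------------------------------------

\end{document}
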